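# Breathing mode and excitation spectrum of strongly saturated droplets of light in hot vapours

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser beam in a self-focusing atomic vapour can trap itself and form a droplet of light. A recent study concluded that such droplets have a bound breathing mode only in a narrow range of parameters, and otherwise relax by self-evaporation. We prove that self-evaporation is instead confined to a bounded window of powers. For two-level atoms at rest, the breathing mode is bound at every power $P\ge20P_{cr}$, where $P_{cr}$ is the Townes power, and also for $P_{cr}<P\le\frac87P_{cr}$. We then solve the high-power limit at any temperature of the vapour. The profile tends to a truncated Bessel function. The mode frequencies scale as $\sqrt{\ln P/P}$ times the zeros of an explicit function that does not depend on the Doppler width. The number of bound modes grows as $\sqrt{P/\ln P}$, with an exact prefactor. All results are analytical and hold for the lossless, local paraxial equation.

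## I. Introduction

Paraxial light in a hot vapour obeys a two-dimensional nonlinear Schrödinger equation (NLSE), which makes these media a convenient setting for the physics of Bose fluids [2]. One phenomenon that carries over is the self-bound droplet. A droplet whose collective excitations all lie above the particle-emission threshold cannot store an excitation and is said to self-evaporate [3]. An interval of atom numbers with this property has been found numerically in a planar Bose mixture [4].

Da Silva, Kaiser and Macrì [1] studied droplets of light with the saturating two-level nonlinearity and its cubic-quintic truncation. Using a Gaussian ansatz and simulations, they reported a bound breathing mode only in a narrow interval of detunings, and self-evaporation elsewhere.

The stability of these beams has been studied since Ref. [5], with recent proofs for cubic-quintic and related nonlinearities [6–8]. Less is known rigorously about their bound, or internal, modes. Such modes have been computed numerically for saturable solitons [9], obtained perturbatively near a stability threshold [10], and analysed for pure powers [11]. Bessel profiles are familiar from the idealized step nonlinearity [12]. The closest work to our high-power analysis is that of Kovtun, Nugaev and Shkerin [13] on three-dimensional relativistic Q-balls in a solvable piecewise parabolic potential. They found soft modes governed by a Bessel matching condition, and estimated that the number of modes grows like the volume.

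The purpose of this work is to determine the spectrum for the actual response of a two-level vapour, which is not solvable. We obtain explicit ranges of power in which the breathing mode is bound. We also derive the limiting spectrum, its logarithmic scale, and the constant in the mode count. To our knowledge these results are new.

Section II introduces the model, including Doppler broadening. Section III treats the ground state, and Sec. IV its excitations. The longer proofs are in the appendices.

## II. Physical system

We consider two-level atoms with linewidth $\Gamma$, driven at detuning $\Delta>0$ with Rabi frequency $\Omega$. As in Ref. [1], absorption and atomic transport are neglected. Let $k_0$ be the wave number and $\chi^{(L)}<0$ the real linear susceptibility. We set $s=|\psi|^2=|\Omega|^2/(2\Delta^2+\Gamma^2/2)$, and measure $z$ in units of $2/(k_0|\chi^{(L)}|)$ and $r$ in units of $1/(k_0|\chi^{(L)}|^{1/2})$. The NLSE becomes

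$$i\partial_z\psi=-\nabla^2\psi-f(|\psi|^2)\psi,\tag{1}$$

$$f=1-n,\qquad n(s)=\int\frac{\sigma}{\sigma+s}\,d\nu(\sigma).\tag{2}$$

Here $\nu$ is a probability measure on $[\sigma_0,\infty)$, with $\sigma_0>0$ and finite mean $\bar\sigma$. Appendix A shows that a Maxwellian vapour has this form at every temperature.

For atoms at rest, $\nu$ is concentrated at $\sigma=1$ and $f=s/(1+s)$. We call this the *homogeneous* model. The *cubic-quintic* model has $f=s-s^2$. These are the two models of Ref. [1], whose dimensionless power $\mathcal P$ is related to our $P=\int|\psi|^2$ by $P=2\mathcal P$.

We write $F=\int_0^sf$, $N=\int_0^sn$ and $B=sf'$. For the response (2), $N$ is concave, and

$$0\le B\le\min(n,f,\tfrac14),\qquad sn\le\bar\sigma,\qquad f\le s/\sigma_0,\qquad N(s)\sim\bar\sigma\ln s\quad(s\to\infty).\tag{3}$$

## III. Energy functionals and the ground state

### A. Exact identities

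The conserved energy is $E=K-\int F(|\psi|^2)$, with $K=\int|\nabla\psi|^2$. Let $P_T=11.70\ldots$ be the Townes power, $P_{cr}=P_T/f'(0)$, and $p=P/P_{cr}$. By a *droplet* we mean a positive, radial, decreasing minimizer $u$ of $E$ at fixed $P$. Our results hold for every such minimizer, so uniqueness is not needed.

Droplets exist for all $p>1$, by a standard argument. A broad Townes profile has $E<0$. By rearrangement and the compact embedding of radial $H^1$ in $L^4\cap L^6$, a minimizing sequence has a weak limit whose energy is at most the infimum. This limit has full power, since otherwise a dilation would lower its energy further.

The field $e^{i\lambda z}u$ solves Eq. (1) for some $\lambda$. With $s=u^2$, the Pohozaev and Nehari identities read

$$\lambda P=\int F=K-E>0,\qquad K=\int T,\qquad T=sf-F.\tag{4}$$

In particular $u$ decays exponentially. For the response (2) we put $\kappa^2=1-\lambda$. Since $T=N-sn$, Eq. (4) gives

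$$\kappa^2P=\int N(u^2),\qquad K<\kappa^2P.\tag{5}$$

### B. Saturating nonlinearity at high power

Let $j=2.4048\ldots$ be the first zero of $J_0$. The following is proved in Appendix B.

**Result 1.** *For the response (2), as $P\to\infty$, the profile $u(r/\kappa)/u(0)$ converges uniformly and in $L^2$ to $J_0(r)$ for $r\le j$ and to zero for $r>j$. Moreover,*

$$\kappa^2\sim j\sqrt{\frac{\pi\bar\sigma\ln P}{2P}}.\tag{6}$$

The droplet is thus a saturated disc of radius $j/\kappa$ with a thin edge, and does not become Gaussian.

## IV. Real-time dynamics: breathing mode, bound modes and realistic experimental conditions

### A. Linearized dynamics and a counting rule

Substituting $\psi=e^{i\lambda z}(u+v\cos\omega z-iw\sin\omega z)$ and linearizing gives

$$L_+v=\omega w,\qquad L_-w=\omega v,\tag{7}$$

where $L_-=-\nabla^2+\lambda-f$ and $L_+=L_--2B$. The continuum starts at $\omega=\lambda$, which corresponds to $|\mu|$ in Ref. [1]. A *bound mode* is a square-integrable solution with $0<\omega<\lambda$. The breathing mode is the lowest radial one, and we denote its frequency by $\omega_b$.

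Equations (7) say that $(v,w)$ lies in the kernel of the quadratic form

$$H(\omega)=\langle v,L_+v\rangle+\langle w,L_-w\rangle-2\omega\langle v,w\rangle.\tag{8}$$

Let $\iota_m(\omega)$ be the index of this form at angular momentum $m$, that is, the largest dimension of a subspace on which it is negative. Appendix C proves, for all our models and $0<\omega\le\lambda$, that

$$\#\{\text{modes with angular momentum }m\text{ in }(0,\omega)\}=\iota_m(\omega)-\iota_m^0,\tag{9}$$

where $\iota_m^0=1$ for $|m|\le1$ and $\iota_m^0=0$ otherwise.

### B. The breathing mode at finite power

We begin with the scaling sum rule [14]. The function $v=u+ru'$ is orthogonal to $u$ and satisfies

$$L_+v=2(f-B-\lambda)u,\qquad L_-(r^2u)=-4v,\qquad\langle v,r^2u\rangle=-\int r^2s.$$

An integration by parts gives $\langle v,L_+v\rangle=2\int G$, where $G=2T-s^2f'$. For $w=-\omega r^2u/4$ we therefore have

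$$H(\omega)=2\int G-\frac{\omega^2}{4}\int r^2s.$$

The uncertainty inequality $P^2\le K\int r^2s$ makes this nonpositive at

$$\omega_*=\frac1P\left(8K\int G\right)^{1/2}.\tag{10}$$

Adding a multiple of $(0,u)$ does not change $H$. Hence $H(\omega_*)\le0$ on a two-dimensional radial space. If $\omega_*<\lambda$, the counting rule gives a bound mode with $\omega_b\le\omega_*$. We now find explicit ranges in which $\omega_*<\lambda$.

*Low power.* In the homogeneous model,

$$T'=\frac{s}{(1+s)^2},\qquad G'=\frac{2s^2}{(1+s)^3}.$$

Comparing derivatives gives $T+G\le s^2/2$ and $F\ge T+G/2$. In the cubic-quintic model $G=2s^3/3$, and both relations are equalities.

Set $X=\int G/K$. The sharp Gagliardo–Nirenberg inequality $\int s^2\le2pK$ [15], together with Eq. (4), yields

$$X\le p-1,\qquad\frac{\omega_*^2}{\lambda^2}\le\frac{8X}{(1+X/2)^2}.\tag{11}$$

The last expression is at most $224/225$ when $X\le1/7$ or $X\ge28$. This settles $p\le8/7$ in both models.

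*High power, homogeneous model.* Let

$$h=T+G=3\ln(1+s)-3f-f^2.$$

Then $h''=(1+4s-3s^2)/(1+s)^4$, so $h$ is convex up to $s\approx1.55$ and concave afterwards. Its tangent at $s=10/3$ has slope $990/2197<0.451$. The intercept of this tangent is negative, because $h(10/3)<1.4997$ and $3300/2197>1.502$.

It follows that $h<0.451s$ on the concave part. The same holds on the convex part because $h(0)=0$. By the arithmetic–geometric mean inequality,

$$\omega_*P\le2K+\int G=K+\int h<K+0.451P.$$

Since $\lambda P=K-E$, it suffices to show that $-E/P\ge0.451$. A Gaussian trial function with peak intensity 13 gives

$$-\frac EP\ge1+\frac{\mathrm{Li}_2(-13)}{13}-\frac{13\pi}{P}.$$

Here $-\mathrm{Li}_2(-13)=\pi^2/6+\frac12\ln^213+\mathrm{Li}_2(-1/13)<4.859$. The right-hand side therefore exceeds $0.4516$ for $P\ge234$, which includes all $p\ge20$.

*High power, cubic-quintic model.* In this model $\int G=-2E$ and $\lambda\le\max(F/s)=3/16$. With $\varepsilon=-E/P$ we get $X\ge2\varepsilon/(3/16-\varepsilon)$, so $X\ge28$ once $3/16-\varepsilon\le1/80$. We use the identity

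$$E+\tfrac3{16}P=\int\left[|\nabla u|^2+\tfrac13s\left(s-\tfrac34\right)^2\right].$$

Take a trial function equal to $\sqrt3/2$ for $r\le R$, which falls linearly to zero at $r=R+8$. The integral is at most $2\pi(R+8)(3/32+3/35)$, and the power lies between $3\pi R^2/4$ and $3\pi(R+8)^2/4$.

For $R=46$ this gives $3/16-\varepsilon<1/80$ at a power below $600P_T$. Dilating the trial function to any larger power increases $\varepsilon$. Letting $R\to\infty$ also shows that $X\to\infty$ as $P\to\infty$.

*Arbitrary temperature.* For the response (2) we have $G<2T$. Equation (5) then gives $\omega_*<4\kappa^2$, which is at most $\lambda$ when $\kappa^2\le1/5$.

**Result 2.** *A bound breathing mode exists, with $\omega_b\le\omega_*$, in each of the following cases:*

- *in the homogeneous model, for $1<p\le8/7$ and for $p\ge20$;*
- *in the cubic-quintic model, for $1<p\le8/7$ and for $p\ge600$;*
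- *for any response (2), whenever $\kappa^2\le1/5$.*

*In every model, $\omega_b/\lambda\to0$ as $P\to\infty$.*

This contradicts the picture of Ref. [1] at high power, and one source of the difference can be identified. The cubic-quintic frequency given there equals the square root of the curvature of the Gaussian energy with respect to the width. It omits the inertia $\mathcal P$ of that coordinate, and so exceeds the Gaussian frequency by a factor $\sqrt{\mathcal P}$. Its ratio to $|\mu|$ then tends to $8\sqrt\pi$ rather than to zero.

### C. The spectrum at high power

Put $\omega=\kappa^2\xi$ and rescale lengths by $\kappa$. Inside the disc $r<j$, both $L_\pm/\kappa^2$ tend to $-\nabla^2-1$. The edge acts differently on the two quadratures, and imposes

$$w(j)=0,\qquad v'(j)+v(j)/j=0.\tag{12}$$

The second condition expresses that the edge can move while the slope of the field there stays fixed. Solving for $v\pm w$ leads to the function

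$$D_m(\xi)=2+\frac{xJ_m'(x)}{J_m(x)}+\frac{yJ_m'(y)}{J_m(y)},\qquad x=j\sqrt{1+\xi},\quad y=j\sqrt{1-\xi},\tag{13}$$

which is real also for $\xi>1$. It is the planar Schrödinger counterpart of the large-size matching condition of Ref. [13]. Appendix D justifies the limit and proves the following.

**Result 3.** *Fix a response (2) and integers $m\ge0$, $l\ge1$. For large $P$, the droplet has an $l$-th bound mode with angular momentum $\pm m$, and*

$$\omega_{m,l}\sim\xi_{m,l}\,j\sqrt{\frac{\pi\bar\sigma\ln P}{2P}},\tag{14}$$

*where $\xi_{m,l}$ is the $l$-th positive zero of $D_m$.*

To locate the zeros, let $j_{m,l}$ be the zeros of $J_m$ and set $b_l=j_{m,l}^2/j^2-1$. The product formula for $J_m$ [16] gives

$$D_m(\xi)=D_m(0)-4\xi^2\sum_{b_l>0}\frac{1+b_l}{b_l(b_l^2-\xi^2)}.\tag{15}$$

Here $D_0(0)=4$, $D_1(0)=0$ and $D_2(0)=j^2-2$. For $m\ge1$, the value $D_m(0)=2(m+1)-4\sum_l b_l^{-1}$ increases with $m$.

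The function $D_m$ decreases strictly between its poles. It therefore has one zero between consecutive positive poles and, unless $m=1$, one positive zero before the first pole. Inserting tabulated Bessel zeros in Eq. (15) gives

$$\xi_{2,1}\approx2.27,\qquad\xi_{0,1}\approx2.78,\qquad\xi_{3,1}\approx4.50,\qquad\xi_{1,1}\approx5.72.$$

At high power the quadrupole mode thus lies below the breathing mode. The temperature enters Eq. (14) only through $\bar\sigma$, so the limiting frequency ratios are universal. For example, $\omega_b/\omega_{2,1}\to1.22\ldots$

### D. The number of bound modes

Let $\mathcal N$ be the total number of bound modes, with $m$ and $-m$ counted separately. By Eq. (9), $\mathcal N=\sum_m\iota_m(\lambda)-3$. Appendix E evaluates this index.

**Result 4.** *For the response (2), as $P\to\infty$,*

$$\mathcal N\sim\frac{j^2}{4\kappa^2}\sim j\sqrt{\frac{P}{8\pi\bar\sigma\ln P}}.\tag{16}$$

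### E. Self-evaporation under realistic experimental conditions

Reference [1] quotes a critical power of about 2.3 mW for rubidium at $\Delta=2\pi\times3$ GHz and density $8.3\times10^{19}\,\mathrm m^{-3}$. With this value, Result 2 guarantees a bound breathing mode in the homogeneous model above about 46 mW. The working power of 0.4 W used there corresponds to $p\approx170$, well inside this range.

A bound mode can still radiate through its nonlinear harmonics, but energy conservation limits the total loss. For the response (2), the quantity $E+P=K+\int N(|\psi|^2)$ is conserved, and $s\le N(s)/N(1)$ for $s\le1$. Suppose the droplet is excited by the input $cu$ with $c\ge1$, as in Ref. [1]. Concavity of $N$ and Eq. (5) give, for all $z$,

$$\frac{\int_{|\psi|\le1}|\psi|^2}{\int|\psi|^2}\le\frac{2\kappa^2}{N(1)}.\tag{17}$$

Dispersed radiation lies in the region $|\psi|\le1$. The radiated fraction is therefore $O(\sqrt{\ln P/P})$, uniformly in the propagation distance.

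## V. Conclusions

We have shown that a droplet of light keeps its breathing mode at high power, where it also acquires a diverging number of further bound modes. Their frequencies follow from the single function (13), at any temperature of the vapour.

Two questions remain open. We have not decided whether the breathing mode of the homogeneous model reaches the continuum somewhere in $8/7<p<20$. We have also proved no convergence rate in Results 1, 3 and 4. The small parameter is $1/\ln P$, so the limit is expected to be approached slowly, and Eq. (10) is the safer guide at laboratory powers. A quantitative comparison with experiment would also require absorption and atomic transport.

## Appendix A: The Doppler-averaged susceptibility

Let $g(d)$ be the Gaussian distribution of the detunings $d$ seen by the atoms, centred at $\Delta>0$. We average the two-level susceptibility and pair $d$ with $-d$:

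$$\mathrm{Re}\,\chi\propto-\int_0^\infty\frac{d\,[g(d)-g(-d)]}{d^2+\Gamma^2/4+|\Omega|^2/2}\,\mathrm dd.$$

The numerator is positive. Hence $\mathrm{Re}\,\chi=\chi^{(L)}n(s)$, with $n$ of the form (2) and

$$\sigma=\frac{d^2+\Gamma^2/4}{\Delta^2+\Gamma^2/4},\qquad d\nu\propto\frac{d\,[g(d)-g(-d)]}{d^2+\Gamma^2/4}\,\mathrm dd.$$

This measure is supported away from $\sigma=0$ and has a finite mean.

## Appendix B: The high-power profile

*The core.* Equation (5) and a Gaussian trial function of peak intensity $S$ give

$$\kappa^2\le\frac{E+P}{P}\le\frac{\pi S}{P}+\frac1S\int_0^S\frac{N(s)}{s}\,ds.$$

Letting $P\to\infty$ and then $S\to\infty$ shows that $\kappa\to0$.

Set $A=u(0)^2$, $U(r)=u(r/\kappa)/\sqrt A$, $Z=-U'$ and $V(U)=N(AU^2)/(\kappa^2A)$. Then

$$U''+\frac{U'}r+U=\frac{n(AU^2)}{\kappa^2}\,U.\tag{B1}$$

The function $e=Z^2+U^2-V(U)$ satisfies $e'=-2Z^2/r$ and $e(\infty)=0$. Hence $0\le e\le e(0)=1-V(1)$, which implies $V(1)\le1$ and $Z\le1$.

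Since $N(A)/A\le\kappa^2$, we have $A\to\infty$, and therefore $\kappa^2A\ge N(A)\to\infty$. By Eq. (3), both $n/\kappa^2$ and $B/\kappa^2$ tend to zero uniformly wherever $U$ is bounded below.

Fix $0<\delta\le1/4$ and put $r_\delta=j-\delta$. From now on $\kappa$ is small, depending on $\delta$. Continuous dependence in Eq. (B1) gives $U\to J_0$ in $C^2[0,r_\delta]$, and in particular $U(r_\delta)\le\delta$. Monotonicity then gives the uniform convergence in Result 1.

Because $Z\le1$, we have $\int_{r_\delta}^\infty Z^2dr/r\le\delta/r_\delta$. As $\delta$ is arbitrary,

$$1-V(1)=2\int_0^\infty\frac{Z^2}r\,dr\;\longrightarrow\;2\int_0^j\frac{J_1^2}{r}\,dr=1-J_1(j)^2.$$

That is,

$$\frac{N(A)}{\kappa^2A}\to J_1(j)^2=0.269\ldots\tag{B2}$$

*The edge.* The logarithmic growth of $N$ gives $V(U(r_\delta))\to J_1(j)^2>1/4$. By concavity of $N$, the ratio $V(U)/U^2$ increases as $U$ decreases. For $r\ge r_\delta$ we thus have $V\ge U^2/(4\delta^2)\ge4U^2$. Together with $e\ge0$, this gives

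$$Z^2\ge V/2,\qquad U\le3\delta Z\qquad(r\ge r_\delta).\tag{B3}$$

Thus $U$ decays at a rate of at least $1/(3\delta)$. This proves the $L^2$ convergence, and

$$P\sim\pi j^2J_1(j)^2A/\kappa^2.$$

Combining with Eq. (B2), $\kappa^4P\sim\pi j^2\bar\sigma\ln A$ and $\ln P\sim2\ln A$. Equation (6) follows.

*A Hardy inequality.* We claim that, for $g=U$ or $g=Z$,

$$\Phi(r)\equiv\int_r^\infty g^2\,t\,dt\le9\delta\,r\,g(r)^2\qquad(r\ge r_\delta).\tag{B4}$$

For $g=U$ this follows from the exponential decay. For $g=Z$, monotonicity of $e$ and of $V(U)$ gives $Z(t)^2\le Z(r)^2+U(r)^2\le2Z(r)^2$ for $t\ge r$. Moreover,

$$\int_r^\infty Zt\,dt=rU(r)+\int_r^\infty U\,dt\le(r+3\delta)U(r)\le6\delta\,rZ(r).$$

These two bounds prove the claim.

For any $h\in H^1$, integrate $-\Phi'(h/g)^2$ by parts and apply the Cauchy–Schwarz inequality. The result is

$$\int_{r_\delta}^\infty h^2r\,dr\le18\delta\,r_\delta h(r_\delta)^2+324\delta^2\int_{r_\delta}^\infty g^2\left[(h/g)'\right]^2r\,dr.\tag{B5}$$

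## Appendix C: Positivity and the counting rule

*Nonradial perturbations.* The function $\zeta=-u'$ is positive and solves $L_+\zeta=0$ at $m=1$. Also $L_-u=0$. Dropping the angular factor, we obtain

$$\langle w,L_-w\rangle=\int_0^\infty\left\{u^2[(w/u)']^2+\frac{m^2w^2}{r^2}\right\}r\,dr,\tag{C1}$$

$$\langle v,L_+v\rangle=\int_0^\infty\left\{\zeta^2[(v/\zeta)']^2+\frac{(m^2-1)v^2}{r^2}\right\}r\,dr\qquad(m\ne0).\tag{C2}$$

*Radial perturbations.* We show that $\langle v,L_+v\rangle>0$ for every nonzero radial $v\perp u$. Statements of this kind are proved for power nonlinearities in Refs. [7,8]. We give a direct argument for our models.

Put $a=\pi r^2$, and regard the intensity $\rho=u^2$ as a function of the enclosed power $q=\int_0^a\rho\,da'$. Then $a=\int_0^qdq'/\rho(q')$, and

$$E=\pi\iint_{0<q'<q<P}\frac{\rho_q(q)^2}{\rho(q')}\,dq'\,dq-\int_0^P\varphi(\rho)\,dq,\qquad\varphi=F/s.$$

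The first term is convex in $\rho$, because $\alpha^2/\beta$ is jointly convex for $\beta>0$. Also $\varphi''<0$ in all our models. For the response (2) this follows from $\varphi(s)=1-\int_0^1n(ts)\,dt$ and $n''>0$.

Take a smooth, compactly supported radial $v\perp u$, and set $Y=(2/\rho)\int_0^auv\,da'$. This function also has compact support. Consider the path $\rho_t(q)=\rho(q)(1+tY_a)$, with $Y_a$ evaluated at the unperturbed $a(q)$.

The path conserves $P$ and defines a twice differentiable curve $u_t$ in $H^1$. At fixed $a$ and $t=0$ we have $\partial_tu_t^2=(\rho Y)_a=2uv$. Differentiating $E$ twice and dropping the nonnegative kinetic contribution gives

$$2\langle v,L_+v\rangle\ge\int_0^\infty|\varphi''(\rho)|\,\rho^3\,Y_a^2\,da.$$

By density and Fatou's lemma, this extends to all radial $v\perp u$ in $H^1$. The right-hand side vanishes only if $Y=0$, and hence only if $v=0$.

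The essential spectra of $L_\pm$ start at $\lambda>0$. Therefore $L_-$ is coercive on the complement of $u$. Likewise, $L_+$ is coercive for $v\perp u$ at $m=0$, for $v\perp\zeta$ at $|m|=1$, and without constraint for $|m|\ge2$.

*The count.* For small $\omega$, these bounds give $H\ge0$ under the same constraints on $v$. At $m=0$ this uses the fact that the component of $w$ along $u$ drops out of $H$. On the other hand, $H(\omega)<0$ on $(u,cu)$ for large $c$, and on $(\zeta,c\zeta)$ for small $c>0$. Hence $\iota_m(0+)=\iota_m^0$.

Replacing $w$ by $w/\omega$ turns $H$ into

$$\langle v,L_+v\rangle+\omega^{-2}\langle w,L_-w\rangle-2\langle v,w\rangle.$$

This form is continuous and nonincreasing in $\omega$, and its essential spectrum is strictly positive for $\omega<\lambda$. A nonzero kernel vector has $\langle w,L_-w\rangle>0$, since otherwise Eqs. (7) would force $v=w=0$.

Each min–max eigenvalue therefore crosses zero strictly downwards, and the index increases at each mode by the multiplicity of that mode. Monotonicity and continuity also give $\iota_m(\lambda)=\iota_m(\lambda-)$. This proves Eq. (9), which is a form of the usual Krein-signature count [17].

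## Appendix D: Convergence of the spectrum

Fix $m\ge0$ and $\xi>0$. We use the variables of Appendix B and the measure $r\,dr$. Write $H_\kappa=Q_+[v]+Q_-[w]-2\xi\langle v,w\rangle$, where $Q_\pm$ are the forms of $L_\pm/\kappa^2$. The limiting form is

$$H_\infty=\int_0^j\left[v'^2+w'^2+\left(\frac{m^2}{r^2}-1\right)(v^2+w^2)-2\xi vw\right]r\,dr+v(j)^2,$$

with $w(j)=0$.

*Index of the limit.* On the subspace $v(j)=0$, the combinations $v\pm w$ diagonalize $H_\infty$, with eigenvalues $b_l\mp\xi$. Suppose $\xi\ne b_l$ for all $l$. The $H_\infty$-orthogonal complement of this subspace is spanned by

$$v\pm w=\frac{J_m\big(\sqrt{1\pm\xi}\,r\big)}{J_m\big(\sqrt{1\pm\xi}\,j\big)}.$$

On this vector, $H_\infty=jv'(j)+1=D_m(\xi)/2$. If also $D_m(\xi)\neq0$, then $H_\infty$ has no kernel, and its index is

$$\iota_\infty=\#\{l:b_l<\xi\}+\mathbf 1_{\{D_m(\xi)<0\}}=\iota_m^0+\#\{l:\xi_{m,l}<\xi\}.\tag{D1}$$

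The second equality follows from Eq. (15). The count starts at $\iota_m^0$, rises by one at each zero of $D_m$, and is unchanged across each pole.

It remains to prove that $H_\kappa$ has index $\iota_\infty$ for small $\kappa$. Applying the substitution behind Eq. (C2) only on $r>r_\delta$ gives, for every $m$,

$$Q_+[v]=\int_0^{r_\delta}\left[v'^2+\left(\frac{m^2}{r^2}-1+o(1)\right)v^2\right]r\,dr+c_\delta\,v(r_\delta)^2+\int_{r_\delta}^\infty\left\{Z^2[(v/Z)']^2+\frac{(m^2-1)v^2}{r^2}\right\}r\,dr.\tag{D2}$$

As $\kappa\to0$, the boundary coefficient satisfies

$$c_\delta=-\frac{r_\delta Z'(r_\delta)}{Z(r_\delta)}\;\longrightarrow\;1-\frac{r_\delta J_0(r_\delta)}{J_1(r_\delta)}=1+O(\delta).$$

*Lower bound on the index.* Choose a subspace of dimension $\iota_\infty$ on which $H_\infty<0$. By density, we may take its elements smooth, with $w$ vanishing near $r=j$.

Extend $w$ by zero, and replace $v$ by $v(r_\delta)Z/Z(r_\delta)$ for $r\ge r_\delta$. The derivative term in the last integral of Eq. (D2) then vanishes, and the remainder is $O(\delta)$ by Eq. (B4). Thus $H_\kappa\to H_\infty$ uniformly on the unit sphere of the subspace, as $\kappa\to0$ and then $\delta\to0$. The index is therefore eventually at least $\iota_\infty$.

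*Upper bound on the index.* Consider a sequence of unit vectors $(v_\kappa,w_\kappa)$ with $H_\kappa\le0$. For small $\delta$, Eq. (D2) gives $Q_+\ge-2$, and we know that $Q_-\ge0$. Both forms are therefore bounded.

Equation (D2) then bounds three quantities: the $H^1$ norm of $v_\kappa$ on $r<r_\delta$, the value $v_\kappa(r_\delta)$, and the weighted derivative on $r>r_\delta$. The constants do not depend on $\delta$.

For $w_\kappa$, the inequality $n\ge0$ gives

$$Q_-[w]\ge\int_0^\infty\left[w'^2+\left(\frac{m^2}{r^2}-1\right)w^2\right]r\,dr.\tag{D3}$$

This bounds $w_\kappa$ in $H^1(\mathbb R^2)$, while Eq. (C1) bounds its weighted derivative. By Eq. (B5), both functions have squared norm $O(\delta)$ on $r>r_\delta$.

Rellich's theorem and a diagonal argument now give a subsequence converging strongly in $L^2$ to a pair $(v,w)$ supported in the disc. The limit has $v\in H^1$ on the disc. It also has $w(j)=0$, because $w\in H^1(\mathbb R^2)$. Weak lower semicontinuity in Eqs. (D2) and (D3), followed by $\delta\to0$, gives $H_\infty[v,w]\le0$.

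Suppose the index exceeded $\iota_\infty$ along a sequence. Applying this argument to an orthonormal basis of a negative subspace, and to its linear combinations, would give a space of dimension $\iota_\infty+1$ on which $H_\infty\le0$. This is impossible for a form with index $\iota_\infty$ and no kernel.

By Eqs. (9) and (D1), the number of modes below $\kappa^2\xi$ is eventually equal to the number of positive zeros of $D_m$ below $\xi$. This holds for all $\xi$ outside a discrete set. Hence $\omega_{m,l}/\kappa^2\to\xi_{m,l}$, and Eq. (6) completes the proof of Result 3.

## Appendix E: Counting all bound modes

We return to unscaled variables and put $v=\alpha+\beta$, $w=\alpha-\beta$. Then

$$\tfrac12H(\lambda)=\int\left[|\nabla\alpha|^2+|\nabla\beta|^2-f\alpha^2+(2\lambda-f)\beta^2-B(\alpha+\beta)^2\right].$$

We use Dirichlet–Neumann bracketing and Weyl's law [18]. On a fixed smooth planar domain of area $\mathcal A$, the number of Dirichlet or Neumann eigenvalues below $\Lambda$ is asymptotic to $\mathcal A\Lambda/4\pi$.

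*Lower bound.* Take $\beta=0$ and $\alpha$ supported in $r<(j-\delta)/\kappa$, where $f\ge1-\delta$ for small $\kappa$. Weyl's law gives

$$\liminf\kappa^2\mathcal N\ge\tfrac14(1-\delta)(j-\delta)^2.$$

*Decay outside the disc.* Define $R_1$ by $u(R_1)=1$, and write $u_0=u(0)$. Equation (B3) says that $u'^2\ge N(u^2)/2$ for $r\ge r_\delta/\kappa$. Splitting the integral at $u=\sqrt{u_0}$,

$$R_1-\frac{r_\delta}{\kappa}\le\sqrt2\int_1^{\delta u_0}\frac{du}{\sqrt{N(u^2)}}\le\sqrt{\frac{2u_0}{N(1)}}+\frac{\sqrt2\,\delta u_0}{\sqrt{N(u_0)}}.$$

By Eq. (B2) and $N(u_0)\sim N(A)/2$, the right-hand side is at most $(4\delta+o(1))/\kappa$. Since $\delta$ is arbitrary, $\kappa R_1\to j$. For $r\ge R_1$, the bound $N(s)\ge N(1)s$ gives

$$u\le e^{-c(r-R_1)},\qquad c=\sqrt{N(1)/2}.$$

*Upper bound.* Use $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$, and set $W=f+2B\le3/2$. For $\lambda>3/4$ the $\beta$ part of the form is positive. The index is then at most the number of negative eigenvalues of $-\nabla^2-W$.

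Insert Neumann conditions at $R_\pm=(j\pm\delta)/\kappa$. The three regions contribute as follows.

- In the inner disc $W\le1+\delta$, which gives at most $[(1+\delta)(j-\delta)^2/4+o(1)]/\kappa^2$ eigenvalues.
- In the annulus $W\le3/2$, which gives at most $[3j\delta/2+o(1)]/\kappa^2$ eigenvalues.
- In the exterior $W\le(3/\sigma_0)e^{-2c(r-R_1)}$, which gives at most one eigenvalue.

To verify the last statement, note that for small $\kappa$ the exterior potential satisfies

$$W<\frac1{r^2},\qquad\int_{R_+}^\infty W\ln(r/R_+)\,r\,dr<1.$$

The first inequality excludes negative directions with $m\ne0$. The second excludes radial ones with $\alpha(R_+)=0$, because such functions obey $\alpha(r)^2\le\ln(r/R_+)\int_{R_+}^\infty\alpha'^2\,t\,dt$. That constraint has codimension one.

Letting $\delta\to0$ in both bounds gives $\kappa^2\mathcal N\to j^2/4$. Together with Eq. (6), this proves Result 4.
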